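\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cH}{\check H}

\begin{document}

\title{Homotopy types of hybrid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hybrid analytification of a quasi-projective variety of positive dimension over a field $k\subset\C$ is locally contractible, and deformation retracts onto its non-Archimedean fiber, if $k$ is countable. Both properties fail if $k$ is uncountable.
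\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a quasi-projective variety over a subfield $k$ of $\C$. Its hybrid analytification is the Berkovich space of $X$ with respect to the maximum of the usual and the trivial absolute values. It comes with a map
$$t:X^\hyb\to[0,1].$$
The fiber over $t>0$ is $X(\C)$, taken modulo conjugation if $k\subset\R$. The fiber over $0$ is the analytification $X^\an$ for the trivial absolute value. Berkovich \cite{Ber09} used this space, with $k=\C$, to identify the cohomology of $X^\an$ with the weight zero cohomology of $X(\C)$. The comparison rests on the fact that $X^\hyb$ and $X^\an$ have the same sheaf cohomology. Hybrid spaces have since become a standard tool for studying degenerations, see, e.g., \cite{Jon,BJ}.

The fiber $X^\an$ is locally contractible and has finite homotopy type, by Hrushovski and Loeser \cite{HL}. One would like to know whether the same holds for $X^\hyb$, and whether Berkovich's isomorphism comes from a deformation retraction. Lemanissier and Poineau \cite{LP} proved that $X^\hyb$ is locally path connected. Lemanissier and Stevenson \cite{LS} treated the affine line and smooth projective curves. They showed that these have contractible hybrid spaces when $k$ is countable, and that contractibility can fail when $k$ is uncountable.

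We answer both questions in all dimensions, with arbitrary singularities (Theorem~\ref{thm:main}). For $\dim X\ge1$, each of the following is equivalent to the countability of $k$: the space $X^\hyb$ is locally contractible; it has the homotopy type of a CW complex; it deformation retracts onto $X^\an$. The same criterion decides local contractibility for the hybrid space of an algebraic degeneration (Theorem~\ref{thm:deg}).

In Section~\ref{sec:count} we show that for $k$ countable and $X$ projective, $X^\hyb$ is the mapping cylinder of a map from the Archimedean fiber to $X^\an$. The map is a limit of isotopies, each read off from a triangulation of a compactification which records finitely many tropical coordinates. In Section~\ref{sec:uncount} we construct, for $k$ uncountable, arbitrarily small $2$-spheres which are not homologous to zero. Section~\ref{sec:hom} treats projective varieties over $\C$. There the whole of $H_j(X(\C))$, $j\ge2$, injects into the singular homology of the pair $(X^\hyb,X^\an)$, although the sheaf cohomology of this pair vanishes (Theorem~\ref{thm:inj}).

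\section{Countable fields}\label{sec:count}

The goal of this section is Theorem~\ref{thm:count}. Any finite set of tropical coordinates can be kept almost constant while $t$ decreases to $0$. If there are only countably many coordinates, they can be brought under control one at a time.

\subsection{Notations}
A variety is a quasi-projective $k$-scheme. Homology is singular, with integer coefficients, and $\cH$ stands for \v Cech cohomology.

For $X=\operatorname{Spec}R$ the space $X^\hyb$ consists of the multiplicative seminorms on $R$ which restrict to $|\cdot|^t$ on $k$ for some $t\in[0,1]$. Here $|\cdot|^0$ is the trivial absolute value. The topology is that of pointwise convergence, and general varieties are handled by gluing. We refer to \cite{Ber09,LS,LP} for the following basic properties. The space $X^\hyb$ is Hausdorff, and it is compact if $X$ is projective. Open and closed immersions induce open and closed embeddings. Put
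$$X_\infty=\begin{cases}X(\C),&k\not\subset\R,\\ X(\C)/\text{conjugation},&k\subset\R.\end{cases}$$
Then $X_\infty\times(0,1]$ is identified with $\{t>0\}$ by sending $(z,t)$ to the seminorm $f\mapsto|f(z)|^t$.

For $Z\subset X^\hyb$ and $I\subset[0,1]$ we write $Z_I=Z\cap t^{-1}(I)$, and we abbreviate $Z_s=Z_{\{s\}}$ and $Z^+=Z_{(0,1]}$.

Let $\bP=(\PP^N_k)^\hyb$. A form $F\in k[x_0,\dots,x_N]$ of degree $d$ defines a continuous function
$$\|F\|=\frac{|F|}{\max_a|x_a|^d}$$
on $\bP$. These functions separate points. Raising a seminorm to a power $s\in(0,1]$ gives a continuous map $(x,s)\mapsto x^s$, with
\begin{equation}\label{eq:scale}
t(x^s)=s\,t(x),\qquad \|F\|(x^s)=\|F\|(x)^s.
\end{equation}

A space is {\bf locally contractible} if every neighborhood of a point contains a smaller neighborhood which is contractible inside it. We use the following facts on metrizable absolute neighborhood retracts (ANRs), cf.~\cite{Bor}. ANRs are locally contractible, and their open subsets are ANRs. A locally contractible compact metrizable space of finite dimension is an ANR. So is the mapping cylinder of a map between compact ANRs. A closed inclusion of ANRs is a cofibration.

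\begin{lemma}\label{lem:anr}
Let $k$ be countable. The Berkovich analytification of a projective variety over $k((T))$, or over the trivially valued field $k$, is a compact ANR.
\end{lemma}

\begin{proof}
Over $k((T))$ the analytification is compact and locally contractible \cite[Chapter 14]{HL}. It embeds in a Euclidean space, because the field has a countable dense subset \cite{HLP}. For $X$ over $k$, the Gauss extension of seminorms is a continuous section of $X_{k((T))}^\an\to X^\an$. Thus $X^\an$ is a retract of an ANR.
\end{proof}

\subsection{Polyhedral compactifications}
Send $z\in\PP^N(\C)$ to the matrix $(z_a\bar z_b/\sum_c|z_c|^2)$ if $k\not\subset\R$, and to the real part of this matrix if $k\subset\R$. This defines a semialgebraic embedding $\iota$ of $\PP^N_\infty$ in a Euclidean space. We call a compact set $Z\subset\bP$ {\bf tame} if
$$\{(\iota(z),t):(z,t)\in Z^+\}$$
is definable, with parameters, in the real exponential field $\R_{\exp}$.

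The structure $\R_{\exp}$ is o-minimal \cite{Wil}. Its use for limits of amoebas goes back to Alessandrini \cite{Ale}. We need the triangulation theorem for functions \cite[Theorem 4.5]{Cos}: a compact definable set with a continuous definable real function is homeomorphic to a finite simplicial complex in such a way that the function is affine on every simplex.

\begin{lemma}\label{lem:finite}
Let $Z$ be tame, let $F_1,\dots,F_i$ be forms, and let $\theta>0$. For all sufficiently small $\epsilon>0$ there is a continuous map
$$\Psi:Z_{(0,\epsilon]}\times(0,\epsilon]\to Z_{(0,\epsilon]}$$
such that
\begin{equation}\label{eq:flow}
t(\Psi(y,s))=s,\quad \Psi(y,t(y))=y,\quad \Psi(\Psi(y,s),s')=\Psi(y,s'),
\end{equation}
and such that, for $j\le i$, the values of $\|F_j\|$ at $y$ and at $\Psi(y,s)$ differ by less than $\theta$.
\end{lemma}

\begin{proof}
Map $Z^+$ to a Euclidean space by
$$(z,t)\mapsto\big(t,\ \iota(z),\ \|F_1\|(z,t),\dots,\|F_i\|(z,t)\big).$$
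Since $\|F\|(z,t)=\|F\|(z,1)^t$, the image is bounded and definable. Let $Q$ be its closure. The map is injective and every $Z_{[s,1]}$ with $s>0$ is compact. Hence it identifies $Z^+$ with $Q\cap\{t>0\}$.

Triangulate $Q$ so that $t$ is affine on simplices. Take $\delta>0$ smaller than all the positive values of $t$ at vertices. A point $y$ with $0<t(y)\le\delta$ can be written uniquely as
$$y=(1-\beta)a+\beta b,\qquad 0<\beta<1.$$
Here $a$ and $b$ lie in the smallest simplex containing $y$, with $a$ in the face spanned by the vertices where $t=0$, and $b$ in the opposite face. Both depend continuously on $y$, and $t(b)>\delta$. For $0\le s\le\delta$ set
$$\Psi(y,s)=\Big(1-\frac{s}{t(b)}\Big)a+\frac{s}{t(b)}\,b\ \in Q.$$
If $s>0$, this point has the same $a$ and $b$ as $y$. That gives \eqref{eq:flow}.

Each $\|F_j\|$ is a coordinate on $Q$. So $\|F_j\|\circ\Psi$ is uniformly continuous on the compact set $Z_\delta\times[0,\delta]$. With $y'=\Psi(y,\delta)$ we have $y=\Psi(y',t(y))$ and $\Psi(y,s)=\Psi(y',s)$. The estimate follows once $t(y)$ and $s$ are small enough.
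\end{proof}

\subsection{The hybrid space as a mapping cylinder}

\begin{proposition}\label{prop:cyl}
Let $k$ be countable and $Z\subset\bP$ tame. For some $\epsilon>0$ the space $Z_{[0,\epsilon]}$ is homeomorphic, over $[0,\epsilon]$, to the mapping cylinder of a continuous map $\rho:Z_\epsilon\to Z_0$.
\end{proposition}

\begin{proof}
List all the forms over $k$ as $F_1,F_2,\dots$. Apply Lemma~\ref{lem:finite} to $F_1,\dots,F_i$ and $\theta=2^{-i}$ to obtain $\epsilon_i$ and $\Psi_i$. We may assume that the $\epsilon_i$ decrease strictly to $0$. Put $\epsilon=\epsilon_1$, and define $\Phi:Z_\epsilon\times(0,\epsilon]\to Z_{(0,\epsilon]}$ recursively by $\Phi(y,\epsilon)=y$ and
$$\Phi(y,s)=\Psi_i(\Phi(y,\epsilon_i),s),\qquad \epsilon_{i+1}\le s\le\epsilon_i.$$
By \eqref{eq:flow}, this is a continuous bijection over $(0,\epsilon]$.

For $j\le i$ and $s\le\epsilon_i$, the values of $\|F_j\|$ at $\Phi(y,s)$ and $\Phi(y,\epsilon_i)$ differ by at most $\sum_{l\ge i}2^{-l}$. Hence each function $\|F_j\|\circ\Phi(\cdot,s)$ converges uniformly as $s\to0$. The functions $t,\|F_1\|,\|F_2\|,\dots$ embed the compact space $Z$ as a closed subset of a countable product of lines. Therefore $\Phi$ extends to a continuous map $Z_\epsilon\times[0,\epsilon]\to Z$.

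Let $\rho=\Phi(\cdot,0)$. Then $\Phi$ and the inclusion of $Z_0$ give a continuous bijection from the mapping cylinder of $\rho$ to $Z_{[0,\epsilon]}$. Its source is compact and its target is Hausdorff, so it is a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:count}
Let $X$ be a variety over a countable field $k\subset\C$. Then $X^\hyb$ is an ANR, and $X^\an$ is a strong deformation retract of it. If $X$ is projective, $X^\hyb$ is homeomorphic over $[0,1]$ to the mapping cylinder of a continuous map $X_\infty\to X^\an$.
\end{theorem}

\begin{proof}
If $X$ is projective, then $X^\hyb$ is tame and is a product over $[\epsilon,1]$. So Proposition~\ref{prop:cyl} gives the last assertion. Since $X_\infty$ is a compact polyhedron, Lemma~\ref{lem:anr} shows that the cylinder is an ANR.

In general let $\bar X$ be the closure of $X$ in $\PP^N$. The spaces $X^\hyb$ and $X^\an$ are open in $\bar X^\hyb$ and $\bar X^\an$, so they are ANRs. Choose forms $G_1,\dots,G_m$ cutting out $\bar X\setminus X$ in $\bar X$, and put $w=\max_a\|G_a\|$. Then
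\begin{equation}\label{eq:w}
X^\hyb=\{x\in\bar X^\hyb:w(x)>0\}.
\end{equation}
The subset $Z=\{w\ge1/2\}$ of $\bar X^\hyb$ is tame. Take $\epsilon$ from Proposition~\ref{prop:cyl}, and set
$$\sigma(x)=1/\max\{1,\ t(x)/\epsilon,\ -\log_2w(x)\}.$$
By \eqref{eq:scale}, the homotopy $x\mapsto x^{1-u+u\sigma(x)}$, $u\in[0,1]$, deformation retracts the pair $(X^\hyb,X^\an)$ onto $(Z_{[0,\epsilon]},Z_0)$. The latter pair is a mapping cylinder with its base. Thus $X^\an\to X^\hyb$ is a homotopy equivalence. It is also a cofibration, hence the inclusion of a strong deformation retract.
\end{proof}

\begin{example}
If $X$ is an affine space or a smooth connected projective variety, then $X^\an$ is contractible, see \cite[Section 6.1]{Ber90} and \cite{Thu}. So $X^\hyb$ is contractible for countable $k$. In dimension one this is the theorem of \cite{LS}.
\end{example}

\section{Uncountable fields}\label{sec:uncount}

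\subsection{Very general forms}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a variety of positive dimension over a subfield $k$ of $\C$. The following are equivalent:
\begin{enumerate}
\item $k$ is countable;
\item $X^\hyb$ is locally contractible;
\item $X^\hyb$ has the homotopy type of a CW complex;
\item $X^\an$ is a strong deformation retract of $X^\hyb$;
\item $H_2(X^\hyb,X^\an)=0$.
\end{enumerate}
\end{theorem}

The obstruction for uncountable $k$ is that a singular chain meets only a small part of $X^\an$. The support of a chain is a Hausdorff continuous image of a compact metric space, so it is compact and metrizable. We say that a property holds for a {\bf very general} element of a vector space if it holds outside a countable union of proper linear subspaces.

\begin{lemma}\label{lem:general}
Let $K\subset\bP$ be compact and metrizable. A very general form $F$ of degree $d$ over $k$ satisfies $\|F\|=1$ on $K_0$.
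\end{lemma}

\begin{proof}
Let $x\in\bP_0$. By the ultrametric inequality, $\|F\|(x)\le1$ for all $F$, and the forms with $\|F\|(x)<1$ make up a linear subspace. This subspace misses some $x_a^d$. Apply this to the points of a countable dense subset of $K_0$, and use the continuity of $\|F\|$.
\end{proof}

We attach a cohomology class to each hyperplane. Put $k'=k$ if $k\not\subset\R$, and $k'=k(\sqrt{-1})$ if $k\subset\R$. For a nonzero linear form $\ell$ over $k'$, let $D_\ell\subset\PP^N_k$ be given by $\ell=0$ in the first case, and by $\ell\bar\ell=0$ in the second. We define
$$\tau_\ell\in H^2(\PP^N_\infty,\ \PP^N_\infty\setminus(D_\ell)_\infty;\ \Q).$$
In the first case it is the Thom class of the hyperplane. In the second case we add to this Thom class its pullback by conjugation. The sum is invariant, so it descends to the quotient with rational coefficients.

Let $U_\ell=\bP\setminus D_\ell^\an$. The set $D_\ell^+=(D_\ell)_\infty\times(0,1]$ is closed in $U_\ell$ and lies in the open subset $\bP^+$. By excision, $\tau_\ell$ defines a class in $H^2(U_\ell,U_\ell\setminus D_\ell^+;\Q)$. We denote its image by
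$$u_\ell\in H^2(U_\ell;\Q).$$
It vanishes on cycles which miss $D_\ell^+$.

\begin{lemma}\label{lem:dense}
Let $k$ be uncountable and let $K\subset\bP$ be compact and metrizable. The linear forms $\ell$ over $k'$ with $K\subset U_\ell$ are dense in the space $\C^{N+1}$ of complex linear forms.
\end{lemma}

\begin{proof}
A very general $\ell$ over $k'$ satisfies $K\subset U_\ell$. If $k\not\subset\R$, this is Lemma~\ref{lem:general}. If $k\subset\R$, extend each point of a countable dense subset of $K_0$ to a point over $k'$. At the extended point, each of the conditions $\|\ell\|<1$ and $\|\bar\ell\|<1$ defines a proper subspace. So $\|\ell\bar\ell\|=1$ on $K_0$ for very general $\ell$.

The field $k'$ is dense in $\C$, and it has uncountably many elements in any disc around $0$. For $c\in(k')^{N+1}$, the curve $s\mapsto c+(s,s^2,\dots,s^{N+1})$ meets a proper subspace for only finitely many $s$. Thus there are very general forms arbitrarily close to $c$.
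\end{proof}

\subsection{Spheres}
We will cap off a disc at a positive level of $t$ with a tube which converges to a single point of the central fiber.

\begin{definition}\label{def:disc}
Fix complex linear forms $\ell_0,\ell_1$ and $0<\delta_0\le1$. A {\bf convergent disc} with limit $\eta\in\bP_0$ is a continuous map
$$\gamma:\{|\zeta|\le2\}\times[0,\delta_0]\to\PP^N(\C)\setminus\{\ell_0=0\}$$
such that:
\begin{enumerate}
\item $(\ell_1/\ell_0)(\gamma(\zeta,t))=\zeta$;
\item if $k\subset\R$, then $|\ell_1|>|\ell_0|$ on the conjugate of the image of $\gamma$;
\item for each $r\in(0,1)$, the points $(\gamma(\zeta,t),t)\in\bP$ with $|\zeta|=r+t$ tend to $\eta$ as $t\to0$, uniformly in $\arg\zeta$.
\end{enumerate}
\end{definition}

For $r\in(0,1)$ and $0<\delta\le\delta_0$, we obtain a map $S_{r,\delta}$ from the $2$-sphere to $\bP$ by joining the cap
$$(\gamma(\zeta,\delta),\delta),\qquad|\zeta|\le r+\delta,$$
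the tube
$$(\gamma(\zeta,t),t),\qquad|\zeta|=r+t,\quad0<t\le\delta,$$
and the point $\eta$. We orient it by the complex orientation of the cap. Varying $\delta$ is a homotopy inside $\bP^+\cup\{\eta\}$, so the homology class $[S_r]$ does not depend on $\delta$.

\begin{proposition}\label{prop:spheres}
If $k$ is uncountable, the classes $[S_r]$, $0<r<1$, are linearly independent in $H_2(\bP,\bP_0)$.
\end{proposition}

\begin{proof}
Suppose that
\begin{equation}\label{eq:relation}
\sum_{i=1}^m n_iS_{r_i,\delta_0}=\partial W+y,\qquad 0=r_0<r_1<\dots<r_m,
\end{equation}
where $W$ is a chain in $\bP$ and $y$ is a cycle in $\bP_0$. It suffices to show that $n_m=0$. Choose a real number $a$ with $r_{m-1}<a<r_m$, and let $2\theta=\min_i|a-r_i|$.

Let $K$ consist of $\eta$ and the supports of $W$ and $y$. By Lemma~\ref{lem:dense} we can choose $\ell$ with $K\subset U_\ell$, so close to $\ell_1-a\ell_0$ that
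\begin{equation}\label{eq:close}
\big|(\ell/\ell_0)(\gamma(\zeta,t))-(\zeta-a)\big|<\theta
\end{equation}
for all $\zeta$ and $t$. If $k\subset\R$, condition (2) allows us to assume also that $\bar\ell$ has no zero on the image of $\gamma$.

Now \eqref{eq:relation} holds in $U_\ell$, and $u_\ell$ vanishes on its right side. To evaluate $u_\ell$ on the left side we may replace $\delta_0$ by a smaller $\delta<\theta$. By \eqref{eq:close} the tubes then miss $D_\ell^+$. So $\langle u_\ell,S_{r_i,\delta}\rangle$ is the value of $\tau_\ell$ on the cap, which is the winding number of $\ell/\ell_0$ along its boundary. (If $k\subset\R$, the conjugate Thom class contributes nothing.) By \eqref{eq:close} this is the winding number of $\zeta-a$ along $|\zeta|=r_i+\delta$. It equals $1$ for $i=m$ and $0$ for $i<m$. Hence $n_m=0$.
\end{proof}

The radius $r+t$ was chosen for the sake of the following estimate.

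\begin{lemma}\label{lem:circle}
Let $g\not\equiv0$ be holomorphic on $\{|\zeta|<3\}$, and let $0<r<1$. There is a constant $c$ such that $|g(\zeta)|\ge t^c$ on $|\zeta|=r+t$ for all small $t>0$.
\end{lemma}

\begin{proof}
On $\{|\zeta|\le2\}$ the function $g$ is a polynomial times a function without zeros. For small $t$, every root of this polynomial is at distance at least $t$ from the circle $|\zeta|=r+t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Theorem~\ref{thm:count} shows that (1) implies (2), (4) and (5). It implies (3) because $X^\an$ has the homotopy type of a finite complex \cite{HL}. Assume now that $k$ is uncountable. We show that (2)--(5) all fail.

Embed $X$ in $\PP^N$ and choose an integral curve $C\subset X$. Let $\eta\in C^\an$ be the trivial norm on $k(C)$. Take a smooth point $q\in C(\C)$, not real if $k\subset\R$. Choose $\ell_0,\ell_1$ with $\ell_0(q)\ne0$, so that $\zeta=\ell_1/\ell_0$ is a local coordinate on $C(\C)$ centered at $q$. If $k\subset\R$, require also $\ell_1(\bar q)\ne0$. Multiply $\ell_1$ by a large constant. Then the inverse $\gamma$ of this coordinate is defined on $\{|\zeta|<3\}$, and its image is as close to $q$ as we wish. Regarded as independent of $t$, it satisfies (1) and (2) of Definition~\ref{def:disc}.

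For $f\in k(C)^\times$, the function $f\circ\gamma$ is a quotient of two nonzero holomorphic functions. By Lemma~\ref{lem:circle}, for some $c$ and all small $t$ we have
$$t^{c}\le|f(\gamma(\zeta))|\le t^{-c}\quad\text{on }|\zeta|=r+t.$$
Thus $|f(\gamma(\zeta))|^t\to1$ uniformly on these circles. This is condition (3), with limit $\eta$.

The spheres $S_{r,\delta}$ lie in $C^\hyb\subset X^\hyb$. By Proposition~\ref{prop:spheres}, the groups $H_2(X^\hyb,X^\an)$ and $H_2(X^\hyb)$ are uncountable. So (4) and (5) fail.

By \eqref{eq:w}, which is valid for every $k$, the space $X^\hyb$ is a countable union of compact sets. Any map from it to a CW complex therefore lands in a countable subcomplex, and cannot be injective on $H_2$. So (3) fails.

Finally, let $O$ be a neighborhood of $\eta$. There are an affine open set $C'\subset C$, nonzero regular functions $f_1,\dots,f_m$ on $C'$, and $\theta>0$, such that $O$ contains all points of $(C')^\hyb$ at which every $|f_i|$ is within $\theta$ of $1$. Choose $q$ and $\gamma$ so that the image of $\gamma$ lies in $C'(\C)$ and contains no zero of any $f_i$. Then $|f_i\circ\gamma|^t\to1$ uniformly on $\{|\zeta|\le2\}$. Hence $S_{r,\delta}$ lies in $O$ for small $\delta$. Thus no neighborhood of $\eta$ is contractible in $X^\hyb$, and (2) fails.
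\end{proof}

\subsection{Degenerations}
Let $\mathcal X\subset\PP^N\times\operatorname{Spec}k[T^{\pm1}]$ be a closed subscheme whose generic fiber has positive dimension. Its hybrid degeneration is
$$\mathfrak X=\{x\in\mathcal X^\hyb:|T|(x)=e^{-1}\}.$$
Here $\mathfrak X^+$ is the part of $\mathcal X_\infty$ where $0<|T|\le e^{-1}$, with $t=-1/\log|T|$. The fiber $\mathfrak X_0$ is the analytification of $\mathcal X$ over $k((T))$. For $k=\C$ this is the space considered by Boucksom and Jonsson \cite{BJ}.

\begin{theorem}\label{thm:deg}
The space $\mathfrak X$ is locally contractible if and only if $k$ is countable. In that case $\mathfrak X_0$ has a mapping cylinder neighborhood in $\mathfrak X$.
\end{theorem}

\begin{proof}
The set $\mathfrak X$ is closed in $(\PP^N\times\PP^1)^\hyb$, and it is tame in the Segre embedding. The set $\mathfrak X^+$ is semialgebraic, hence locally contractible. For countable $k$ the assertions follow from Proposition~\ref{prop:cyl} and Lemma~\ref{lem:anr}.

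Let $k$ be uncountable. Choose an integral surface in $\mathcal X$ on which $T$ is transcendental over $k$. Let $\Sigma$ be the normalization of its closure in $\PP^N\times\mathbb A^1$. Let $E$ be a component of $\{T=0\}$ in $\Sigma$, of multiplicity $m$. It maps onto a curve in $\PP^N$. The norm $f\mapsto e^{-\ord_E(f)/m}$ on $k(\Sigma)$ is a point $\xi\in\mathfrak X_0$.

At a general point of $E(\C)$ there are local coordinates $(\zeta,y)$ on $\Sigma(\C)$ with $T=y^m$ and $\zeta=\ell_1/\ell_0$. We choose and rescale the linear forms as in the previous proof. For small $\delta_0$, the map
$$\tilde\gamma(\zeta,t)=(\zeta,e^{-1/(mt)}),\qquad\tilde\gamma(\zeta,0)=(\zeta,0),$$
then projects to a map $\gamma$ to $\PP^N(\C)$ satisfying (1) and (2) of Definition~\ref{def:disc}. For $t>0$, the points $(\tilde\gamma(\zeta,t),t)$ map to $\mathfrak X$.

Any $f\in k(\Sigma)^\times$ can be written as $y^{\ord_E(f)}g_1/g_2$, with $g_i$ holomorphic and $g_i(\cdot,0)\not\equiv0$. The functions $g_i(\cdot,e^{-1/(mt)})$ and $g_i(\cdot,0)$ differ by $O(e^{-1/(mt)})$ on $\{|\zeta|\le2\}$. Lemma~\ref{lem:circle} therefore gives
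\begin{equation}\label{eq:div}
|f(\tilde\gamma(\zeta,t))|^t\to e^{-\ord_E(f)/m}
\end{equation}
uniformly on $|\zeta|=r+t$. So the caps and tubes of $\tilde\gamma$ close up at $\xi$ to spheres in $\mathfrak X$. By Proposition~\ref{prop:spheres}, their projections to $\bP$ are not homologous to zero.

Given finitely many functions $f$, we can choose the chart so that each $f/y^{\ord_E(f)}$ is holomorphic and has no zeros in it. Then \eqref{eq:div} holds uniformly on $\{|\zeta|\le2\}$ for these $f$. Hence every neighborhood of $\xi$ contains one of the spheres, and is not contractible in $\mathfrak X$.
\end{proof}

\section{Singular homology over $\C$}\label{sec:hom}

In this section $k=\C$. The spheres above were obtained by pushing a loop into the central fiber. We show that on a projective variety no homologically nontrivial cycle of higher dimension can be pushed there.

\begin{theorem}\label{thm:inj}
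Let $X$ be a projective variety over $\C$. For $j\ge2$, the inclusion of the fiber $t=1$ induces an injection
$$H_j(X(\C))\to H_j(X^\hyb,X^\an).$$
\end{theorem}

\subsection{Thin sets}
The rational hull of a compact set $Y\subset\C^N$ is the compact set
$$\hat Y=\{z\in\C^N:f(z)\in f(Y)\text{ for all polynomials }f\}.$$
The set $Y$ is rationally convex if $\hat Y=Y$. Such a set has a basis of Stein neighborhoods. By the Oka--Weil theorem, every function holomorphic near it lies in the uniform closure $R(Y)$ of the rational functions with no poles on $Y$, cf.~\cite{Sto}.

We call $Y$ {\bf thin} if it is rationally convex and every polynomial is a uniform limit on $Y$ of polynomials without zeros on $Y$. The invertible elements are then dense in the Banach algebra $R(Y)$. The intersection of a thin set with a compact convex set is thin.

The next two statements are facts about Banach algebras, and we claim no novelty for them. The argument for the first follows Dawson and Feinstein \cite{DF}. For results close to the second see Su\'arez \cite{Sua}.

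\begin{lemma}\label{lem:inv}
Let $A$ be a commutative unital complex Banach algebra with dense invertible group. For a nonzero complex polynomial $Q$ in $m$ variables, the set of $a\in A^m$ with $Q(a)$ invertible is dense.
\end{lemma}

\begin{proof}
We use induction on $\deg Q$, the case of a constant being clear. We may assume $\partial_1Q\ne0$. By induction, any nonempty open subset of $A^m$ contains a point $a$ with $\partial_1Q(a)$ invertible. By the inverse function theorem, $b\mapsto Q(b,a_2,\dots,a_m)$ is an open map near $a_1$. So it takes invertible values at points arbitrarily close to $a_1$.
\end{proof}

\begin{proposition}\label{prop:thin}
If $Y$ is thin, then $\cH^j(Y;G)=0$ for all $j\ge2$ and all finitely generated abelian groups $G$.
\end{proposition}

\begin{proof}
By the Bockstein sequence it is enough to treat $G=\Z$.

A class in $\cH^2(Y;\Z)$ extends to a Stein neighborhood of $Y$, where it is the Chern class of a holomorphic line bundle $L$. By Cartan's theorems A and B, on a smaller neighborhood $L$ is a direct summand of a trivial bundle, of rank $n$ say. So $L|_Y$ is the image of an idempotent $n\times n$ matrix $M$ over $R(Y)$, of rank one at every point.

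Let $v$ be the row $(1,0,\dots,0)$. For a matrix $M'$, let $Q(M')$ be the determinant with rows $v,vM',\dots,v(M')^{n-1}$. This polynomial is nonzero, as one sees from the shift matrix. If $Q(M')\ne0$, then $v$ annihilates no eigenvector of $M'$. By Lemma~\ref{lem:inv} there is a matrix $M'$ over $R(Y)$, arbitrarily close to $M$, such that $Q(M')$ has no zeros on $Y$. The spectral projection
$$\Pi=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}(\lambda-M')^{-1}\,d\lambda$$
is close to $M$. It therefore has rank one, and maps $L|_Y$ isomorphically onto a bundle of eigenlines of $M'$. Thus $v\Pi$ trivializes $L|_Y$. This proves the case $j=2$.

Let $j\ge3$, and assume the claim for $j-1$ and all thin sets. Suppose that $\alpha\in\cH^j(Y;\Z)$ is nonzero. Enclose $Y$ in a box, and cut the box across its longest edge into closed halves $B',B''$. Since $\cH^{j-1}(Y\cap B'\cap B'';\Z)=0$, the Mayer--Vietoris sequence shows that $\alpha$ is nonzero on $Y\cap B'$ or on $Y\cap B''$. Repeating this, we get compact sets which shrink to a point, and on each of which $\alpha$ is nonzero. That contradicts the continuity of \v Cech cohomology.
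\end{proof}

\subsection{Limit sets}
Let $p:\bP^+\to\PP^N(\C)$ be the projection. The {\bf limit set} of $K\subset\bP$ is
$$\Lambda(K)=\bigcap_{\epsilon>0}\overline{p(K_{(0,\epsilon]})}.$$

\begin{lemma}\label{lem:baire}
Let $K\subset\bP$ be compact and metrizable. For every $d$, the forms without zeros on $\Lambda(K)$ are dense in the space $V_d$ of complex forms of degree $d$.
\end{lemma}

\begin{proof}
The sets
$$A_m=\{F\in V_d:\|F\|\ge1/2\text{ on }K_{(0,1/m]}\}$$
are closed in the Euclidean topology. If $\|F\|=1$ on $K_0$, then $F$ lies in some $A_m$, because $K$ is compact. By Lemma~\ref{lem:general}, the $A_m$ and countably many proper subspaces cover $V_d$. Baire's theorem shows that the union of the interiors of the $A_m$ is dense.

Let $F$ be an interior point of $A_m$, and suppose that $F$ vanishes at $z\in\Lambda(K)$. Choose points $z_n\in p(K_{(0,1/m]})$ tending to $z$, and a coordinate $x_a$ which is nonzero at $z$. The forms
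$$F_n=F-\frac{F(z_n)}{x_a(z_n)^d}\,x_a^d$$
tend to $F$. But $F_n(z_n)=0$, so $F_n\notin A_m$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inj}}

\begin{proof}
Let $c$ be a $j$-cycle in $X(\C)\times\{1\}$ with $c=\partial W+y$, where $W$ is a chain in $X^\hyb$ and $y$ is a chain in $X^\an$. Let $K$ be the support of $W$, and put $\Lambda=\Lambda(K)\subset X(\C)$.

By Lemma~\ref{lem:baire} with $d=1$, the set $\Lambda$ lies in an affine chart $\C^N$ of $\PP^N(\C)$. Let $Y$ be its rational hull there. A polynomial takes the same set of values on $Y$ as on $\Lambda$. Hence $Y\subset X(\C)$, and Lemma~\ref{lem:baire} shows that $Y$ is thin.

Put $G=H_j(X(\C))$. By the universal coefficient theorem there is a class $\alpha\in H^j(X(\C);G)$ whose evaluation map $H_j(X(\C))\to G$ is the identity. By Proposition~\ref{prop:thin}, $\alpha$ vanishes in $\cH^j(Y;G)$. It therefore vanishes on some open neighborhood $\Omega$ of $Y$ in the polyhedron $X(\C)$. This means that $H_j(\Omega)\to H_j(X(\C))$ is zero.

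By compactness, $p(K_{(0,\epsilon]})\subset\Omega$ for some $\epsilon\in(0,1)$. After repeated barycentric subdivision of $c$, $W$ and $y$, we can write $W=W_1+W_2$, with $W_1$ supported in $K^+$ and $W_2$ in $K_{[0,\epsilon)}$. Comparing the two sides of
$$c-\partial W_1=\partial W_2+y,$$
we see that this cycle is supported in $K_{(0,\epsilon)}$. So $p_*c$ is homologous in $X(\C)$ to a cycle in $\Omega$, and hence to zero.
\end{proof}

\begin{remark}
The bound $j\ge2$ cannot be improved. On an elliptic curve $\C/(\Z+\omega\Z)$, place the loop $\{\operatorname{Im}\zeta=t\}$ at level $t$. By the argument of Lemma~\ref{lem:circle}, these loops converge to the trivial norm on the function field. So a nonzero class in $H_1(X(\C))$ dies in $X^\hyb$.
\end{remark}

\end{document}
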